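\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb,amscd,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathscr X}
\newcommand{\Z}{\mathscr Z}
\newcommand{\F}{\mathscr F}

\begin{document}

\title{A shift argument for the exactness of Rochberg's sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabello S\'anchez, Castillo and Kalton that the Rochberg spaces of an admissible space of analytic functions form exact sequences $0\to\X^{(n)}\to\X^{(n+k)}\to\X^{(k)}\to0$. It is an induction on the boundedness of the shift, and its only tool is the inverse of a scalar plus a nilpotent. We then give brief proofs of their results on splitting, singularity, cosingularity and twisted Hilbert spaces.
\end{abstract}

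\maketitle

\section{Introduction}

The Kalton--Peck space $Z_2$ \cite{kp} is a nontrivial twisted sum of two Hilbert spaces. It can be viewed as the space of pairs $(f'(\frac12),f(\frac12))$, where $f$ runs over the analytic functions that interpolate between $\ell_\infty$ and $\ell_1$. Spaces of such pairs go back to Rochberg and Weiss \cite{rw}, and Rochberg \cite{roch} went on to the spaces $\X^{(n)}$ of lists of $n$ Taylor coefficients. Cabello S\'anchez, Castillo and Kalton \cite{cck} proved that, for every admissible space of analytic functions, padding a list with zeros and truncating it give an exact sequence
\begin{equation}\label{seq}
\begin{CD}
0@>>>\X^{(n)}@>>>\X^{(n+k)}@>>>\X^{(k)}@>>>0.
\end{CD}
\end{equation}
This is Theorem~1 in the arXiv version of their paper, whose numbering we follow, and Theorem~4 in the journal version. In Rochberg's setting it is implicit in \cite{roch}. The later accounts \cite[Section~3]{ccc} and \cite[Section~2]{cgp2} refer to \cite{cck} for the proof.

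The difficulty is that padding with a zero corresponds to multiplication by $w-z$, where $z$ is the base point, whereas admissibility only allows multiplication and division by a conformal map $\varphi$ onto the disc. The proof in \cite{cck} has four steps. A polynomial $P$ is built from the expansion of $\varphi^{-1}$, so that $P\circ\varphi$ agrees with $(w-z)^k$ to high order. Multiplication by $P\circ\varphi$ shows that the first arrow is bounded. Division by $\varphi^k$ gives exactness for $n=1$. Finally, an inductive diagram chase gives the general case. Section~3.4 of \cite{cck} also contains an isometric variant, whose first arrow is multiplication by $\varphi^k$. That variant is plainly exact, but its identification with (\ref{seq}) there uses both the polynomial and the theorem itself.

Our starting point is the case $k=1$ of that variant, written in coordinates as formula (\ref{key}) below. What we add is the following observation. The discrepancy between $\varphi$ and $w-z$ acts on lists of length $n$ as an invertible polynomial in the shift, and the shift is bounded on $\X^{(n)}$ \emph{by the preceding case of the theorem}. So $P$ is not needed, and neither is the diagram chase. The boundedness of the first arrow and the identification of its range come from the same formula.

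The proof is in Section~\ref{main} and quotes no earlier result on derived spaces. Sections~\ref{sing} and \ref{hilb} are not needed for it. They recover the other results announced in the abstract of \cite{cck}; all the statements there are known, and our contribution is to the proofs.

\section{Preliminaries}

\subsection{Exact sequences}
Operators are linear and bounded. A sequence of Banach spaces and operators
\begin{equation}\label{abc}
\begin{CD}
0@>>>A@>I>>B@>Q>>C@>>>0
\end{CD}
\end{equation}
is \emph{exact} if $I$ is injective, $Q$ is onto and $I(A)=\ker Q$. Then $B$ is called a twisted sum of $A$ and $C$, and a \emph{twisted Hilbert space} if $A$ and $C$ are Hilbert spaces. The sequence \emph{splits} if some operator is a right inverse of $Q$.

\subsection{Admissible spaces}
Fix a complex Banach space $W$ and a plane domain $U$ conformally equivalent to the unit disc $\mathbb D$. Following \cite[Section~10]{km}, a Banach space $\F$ of analytic functions $U\to W$ is \emph{admissible} if:
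\begin{itemize}
\item[(a)] point evaluations are bounded on $\F$;
\item[(b)] for every conformal equivalence $\varphi:U\to\mathbb D$ and every analytic $g:U\to W$, one has $g\in\F$ exactly when $\varphi g\in\F$, and the two norms are then equal.
\end{itemize}
By (a) and the uniform boundedness principle, evaluations of derivatives are also bounded. From now on $\F$ is admissible and $z\in U$ is fixed.

\section{Exact sequences of Rochberg spaces}\label{main}

\subsection{Lists of coefficients}
If $f(w)=\sum_j x_j(w-z)^j$ near $z$, put $\tau_nf=(x_{n-1},\dots,x_0)$. For $x\in W^n$ let
$$
\|x\|_{(n)}=\inf\{\|f\|_\F: f\in\F,\ \tau_nf=x\},\qquad \inf\varnothing=\infty .
$$
The Rochberg space $\X^{(n)}$ consists of the lists of finite norm. It is isometric to $\F/\ker\tau_n$, hence complete. Note that an inequality between these norms on the whole of $W^n$ includes a statement about membership.

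\subsection{The shift}
Let $\imath_{n,m}:W^n\to W^m$ append $m-n$ zeros on the right, and let $\pi_{m,k}:W^m\to W^k$ keep the last $k$ entries. Since $\pi_{m,k}\tau_m=\tau_k$, the latter is a quotient map of $\X^{(m)}$ onto $\X^{(k)}$. The \emph{shift} on $W^n$ is
$$
S(x_{n-1},\dots,x_0)=(x_{n-2},\dots,x_0,0),\qquad S^n=0 .
$$

Choose a conformal equivalence $\varphi:U\to\mathbb D$ vanishing at $z$, with expansion $\varphi(w)=\sum_{j\ge1}c_j(w-z)^j$. Multiplying power series, we get
\begin{equation}\label{prod}
\tau_{n+1}(\varphi g)=(M\tau_ng,\,0),\qquad\text{where } M=c_1+c_2S+\dots+c_nS^{n-1}.
\end{equation}
As $c_1\neq0$, we can write $M=c_1(1-N)$ with $N^n=0$. So $M$ is invertible on $W^n$, and $M^{-1}=c_1^{-1}(1+N+\dots+N^{n-1})$ is again a polynomial in $S$.

\subsection{Exactness}

\begin{theorem}\label{exact}
For all $n,k\ge1$ there is a constant $K$ such that
\begin{equation}\label{est}
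K^{-1}\|x\|_{(n)}\le\|\imath_{n,n+k}\,x\|_{(n+k)}\le K\|x\|_{(n)}\qquad(x\in W^n).
\end{equation}
Consequently $(\ref{seq})$, with arrows $\imath_{n,n+k}$ and $\pi_{n+k,k}$, is an exact sequence of Banach spaces and operators.
\end{theorem}

\begin{proof}
The only zero of $\varphi$ is a simple one at $z$. So by (b) the functions of $\F$ vanishing at $z$ are the products $\varphi g$ with $g\in\F$, and $\|\varphi g\|_\F=\|g\|_\F$. By (\ref{prod}), such a product has list $(x,0)$ exactly when $\tau_ng=M^{-1}x$. Hence
\begin{equation}\label{key}
\|(x,0)\|_{(n+1)}=\|M^{-1}x\|_{(n)}\qquad(x\in W^n).
\end{equation}
Suppose that $S$ is a bounded operator on $\X^{(n)}$, as it is for $n=1$, where $S=0$. Then so are the polynomials $M$ and $M^{-1}$, and (\ref{key}) gives (\ref{est}) for this $n$ and $k=1$. In particular the next shift, $\imath_{n,n+1}\pi_{n+1,n}$, is bounded on $\X^{(n+1)}$. By induction, (\ref{est}) holds for $k=1$ and every $n$. Appending the zeros one at a time gives it for every $k$.

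The kernel of $\pi_{n+k,k}$ consists of the lists $(x,0,\dots,0)$ of finite norm. By (\ref{est}) these are the lists with $x\in\X^{(n)}$.
\end{proof}

\begin{corollary}
If $(\ref{seq})$ does not split for $n=k=1$, then it does not split for any $n,k$.
\end{corollary}

\begin{proof}
Let $J$ be a right inverse of $\pi_{n+k,k}$. For $x\in\X^{(1)}$, the last $k+1$ entries of $J\imath_{1,k}x$ are $(y,x,0,\dots,0)$ for some $y$ depending linearly on $x$. By (\ref{est}), $x\mapsto(y,x)$ is a bounded right inverse of $\pi_{2,1}$.
\end{proof}

\section{Singularity and cosingularity}\label{sing}

An operator is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace. It is \emph{strictly cosingular} if its composition with a quotient map of infinite rank is never onto. Both classes are operator ideals \cite[1.9, 1.10]{pietsch}.

Write $T\in\Phi_+$ if $T$ has closed range and finite-dimensional kernel; equivalently, if every bounded sequence with $Tx_j\to0$ has a convergent subsequence. Write $T\in\Phi_-$ if the range of $T$ has finite codimension. We use two classical perturbation theorems: $\Phi_+$ is stable under adding a strictly singular operator \cite{kato}, and $\Phi_-$ is stable under adding a strictly cosingular one \cite{vlad}.

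For $Z_2$, part (a) of the next lemma appears in \cite[Section~5]{cgp1}, with a proof by basic sequences.

\begin{lemma}\label{fred}
Let $(\ref{abc})$ be exact.
\begin{itemize}
\item[(a)] If $Q$ is strictly singular, $T:B\to E$ and $TI\in\Phi_+$, then $T\in\Phi_+$.
\item[(b)] If $I$ is strictly cosingular, $T:E\to B$ and $QT\in\Phi_-$, then $T\in\Phi_-$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $(b_j)$ is bounded and $(Tb_j,Qb_j)\to0$, then $b_j-Ia_j\to0$ for some bounded $(a_j)$. Thus $TIa_j\to0$, so $(a_j)$ and $(b_j)$ have convergent subsequences. Hence $b\mapsto(Tb,Qb)$ is in $\Phi_+$. Now subtract $b\mapsto(0,Qb)$.

(b) The operator $(e,a)\mapsto Te+Ia$ has range $Q^{-1}(QT(E))$, so it is in $\Phi_-$. Now subtract $(e,a)\mapsto Ia$.
\end{proof}

\begin{proposition}\label{ss}
Let $m=n+k$ with $n,k\geq1$. If $\pi_{2,1}$ is strictly singular, so is $\pi_{m,k}$. If $\imath_{1,2}$ is strictly cosingular, so is $\imath_{n,m}$.
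\end{proposition}

\begin{proof}
In the first case every $\pi_{j+1,1}$, $j\ge1$, is strictly singular, because it factors through $\pi_{2,1}$. Suppose that $\|e\|\le K\|\pi_{m,k}e\|$ on a closed subspace $E$, and let $T:\X^{(m)}\to\X^{(m)}/E$ be the quotient map. For $a\in\ker\pi_{m,k}$ and $e\in E$ we have $\|e\|\le K\|a-e\|$, so $\|a\|\le(K+1)\|a-e\|$. Thus $T\imath_{n,m}\in\Phi_+$. Apply Lemma~\ref{fred}(a) to the sequences $0\to\X^{(j)}\to\X^{(j+1)}\to\X^{(1)}\to0$ for $j=n,\dots,m-1$ in turn. We get $T\in\Phi_+$, so $E$ is finite-dimensional.

In the second case every $\imath_{1,j+1}$ is strictly cosingular, because it factors through $\imath_{1,2}$. Suppose that $E$ is closed and $E+\imath_{n,m}\X^{(n)}=\X^{(m)}$, and let $T:E\to\X^{(m)}$ be the inclusion. Then $\pi_{m,k}T$ is onto. Apply Lemma~\ref{fred}(b) to the sequences $0\to\X^{(1)}\to\X^{(j+1)}\to\X^{(j)}\to0$ for $j=k,\dots,m-1$ in turn. We get $T\in\Phi_-$, so $E$ has finite codimension.
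\end{proof}

\section{The Hilbertian case}\label{hilb}

\subsection{The spaces}
Let $U$ be the strip $0<\Re w<1$ and $z=\frac12$. Let $\F$ consist of the bounded analytic functions $f:U\to\ell_\infty$ that extend weak*-continuously to $\overline U$ and satisfy
$$
\|f\|_\F=\sup_{t\in\mathbb R}\max\{\|f(it)\|_\infty,\|f(1+it)\|_1\}<\infty .
$$
We write $\Z^{(n)}$ for the resulting Rochberg spaces. It is classical that $\Z^{(1)}=\ell_2$, and that for $\|x\|_2=1$ the function $\operatorname{sgn}(x)|x|^{2w}$ has norm one and list $(2x\log|x|,x)$. Subtracting this list and using (\ref{est}), we see that $\|(y,x)\|_{(2)}$ is equivalent to
$$
\big\|y-2x\log(|x|/\|x\|_2)\big\|_2+\|x\|_2 .
$$
Up to rescaling $y$, this is the quasinorm of $Z_2$.

We use two theorems of Kalton and Peck about this space: $\pi_{2,1}$ is strictly singular and $\imath_{1,2}$ is strictly cosingular \cite[Theorem~6.4]{kp}, and $Z_2$ has no complemented copy of $\ell_2$ \cite[Corollary~6.7]{kp}. By Proposition~\ref{ss}, all the sequences (\ref{seq}) for the spaces $\Z^{(n)}$ have a strictly singular quotient map and a strictly cosingular embedding.

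\subsection{Yost's problem}
Let $a_N(B)$ be the least constant $a$ such that
$$
\operatorname*{Ave}_{\pm}\Big\|\sum_{j=1}^N\pm u_j\Big\|^2\le a^2\sum_{j=1}^N\|u_j\|^2\qquad(u_j\in B).
$$
This constant does not increase on passing to subspaces or quotients. Every twisted Hilbert space satisfies $a_N=O(\log N)$; see \cite[Theorem~3]{elp} or \cite[Theorem~6.2]{kp}.

The invariant and the test vectors below are those of \cite{cck}, and the growth of $a_N(\Z^{(n)})$ is determined in \cite[Section~4]{ccc}. In place of a computation with quasilinear maps we use Cauchy's estimate, a device familiar from the duality theory of these spaces \cite[Section~3]{cgp2}.

\begin{proposition}\label{yost}
If $n\ge3$, then $\Z^{(n)}$ is not isomorphic to a subspace or a quotient of a twisted Hilbert space.
\end{proposition}

\begin{proof}
Constant functions show that $u_j=(0,\dots,0,e_j)$ has norm at most $1$. Given signs $\varepsilon_j$ and $f=(f_j)\in\F$ with $\tau_nf=\sum_{j\le N}\varepsilon_ju_j$, put
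$$
h(w)=N^{w-1}\sum_{j\le N}\varepsilon_jf_j(w)=N^w+O\big((w-\tfrac12)^n\big).
$$
The function $h$ is bounded, and $|h|\le\|f\|_\F$ on both boundary lines, hence on the whole strip. Cauchy's estimate on the disc $|w-\frac12|<\frac12$, for the coefficient of order $n-1$, gives
$$
\frac{\sqrt N\log^{n-1}N}{(n-1)!}\le2^{n-1}\|f\|_\F .
$$
Therefore $a_N(\Z^{(n)})\ge\log^{n-1}N/(2^{n-1}(n-1)!)$, which is not $O(\log N)$.
\end{proof}

Since $\Z^{(3)}$ is a twisted sum of $Z_2$ and $\ell_2$, being a twisted Hilbert space is not a three-space property. This is the answer given in \cite{cck} to a question of Yost.

\subsection{Complemented Hilbert subspaces}

\begin{proposition}
If $n\ge2$, then $\Z^{(n)}$ has no complemented copy of $\ell_2$.
\end{proposition}

\begin{proof}
We may assume $n>2$. Let $P$ be a projection onto a copy $H$ of $\ell_2$, and put $\imath=\imath_{2,n}$. Since $1-P\notin\Phi_+$, Lemma~\ref{fred}(a) gives $\imath-P\imath\notin\Phi_+$. So $P\imath$ is not strictly singular, and it maps some closed infinite-dimensional $E\subset\Z^{(2)}$ isomorphically into $H$. If $R$ projects $H$ onto $P\imath(E)$, then $(P\imath|_E)^{-1}RP\imath$ projects $\Z^{(2)}$ onto $E\simeq\ell_2$, which is impossible.
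\end{proof}

The last example is the diagonal sequence of \cite{cck}, written in coordinates.

\begin{proposition}
There is an exact sequence $0\to Z_2\to\Z^{(3)}\oplus\ell_2\to Z_2\to0$ that does not split.
\end{proposition}

\begin{proof}
Identify $Z_2$ with $\Z^{(2)}$ and take the arrows
$$
(y,x)\mapsto((y,x,0),x),\qquad ((a,b,c),d)\mapsto(b-d,c).
$$
They are bounded and form an exact sequence by Theorem~\ref{exact}. A splitting would embed $\Z^{(3)}$ in the twisted Hilbert space $Z_2\oplus Z_2$, against Proposition~\ref{yost}.
\end{proof}

\section{Loose ends}

\subsection{Weaker hypotheses}
Condition (b) was used for a single function $\varphi$, and the shape of $U$ played no other role. Suppose only that $\varphi$ is analytic with a simple zero at $z$, and that multiplication by $\varphi$ is an isomorphism of $\F$ onto $\{f\in\F:f(z)=0\}$. Then (\ref{key}) holds up to constants, and the rest of the proof of Theorem~\ref{exact} is unchanged. This covers the acceptable spaces of \cite{ccc}.

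\subsection{Constants}
Formula (\ref{key}) computes the norm of a padded list exactly. On the strip, at $z=\frac12$, one can take $\varphi(w)=\tan\frac\pi2(w-\frac12)$. Then $c_1=\frac\pi2$ and $c_2=0$, so $\|(y,x,0)\|_{(3)}=\frac2\pi\|(y,x)\|_{(2)}$. We have not looked for the best constant in (\ref{est}) for general $n$ and $k$.

\end{document}
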